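\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A Short Proof of Optimality for the Control of Wireless Networks with Secrecy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the flow control, scheduling and private encoding algorithm
of Koksal, Ercetin and Sarikaya for a fading cellular uplink. Their
main theorem states that the algorithm comes within $O(1/V)$ of the
optimal utility with $O(V)$ average backlog, where $V$ is a design
parameter. We prove it by adding three inequalities, one for the
scheduler, one for the flow controller and one for the queue update.
The usual proofs first reduce all policies to stationary randomized
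ones, or establish strong duality. Ours needs neither step and cites
no theorem of network optimization. The bounds hold at every finite
horizon, allow unbounded rates of finite second moment, and do not
require the optimum to lie in the interior of the rate region.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Information theoretic secrecy began with the wiretap channel
\cite{Wyner}, and was later extended to broadcast \cite{CK} and fading
\cite{GLE} channels. Koksal, Ercetin and Sarikaya \cite{KES} brought it
into network control. In their uplink model, every node holds open
data as well as private data that the other nodes must not learn. They
give a queue-based control algorithm that needs no channel statistics.
The result they designate as their main one, \cite[Theorem~4]{KES},
bounds its utility and its backlog.

The algorithm combines max-weight scheduling \cite{TE} with the
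drift-plus-penalty method \cite{NML,GNT,NeelyBook}. The standard
analysis of this method has two parts. One is a short estimate on
squared queue lengths. The other is an existence theorem, by which a
stationary randomized policy can nearly match any stable policy
\cite[Theorem~6]{NeelyStab}. This is the harder part, and for general
state spaces it raises measurability questions \cite{NeelyMeas}. The
proof in \cite{KES} imports such a theorem, along with a Lyapunov
optimization theorem.

The simplest earlier treatments that we know are those of Neely
\cite[Section~II]{NeelySimple} and of Huang and Neely \cite{HN}. The
first forms the closed convex set of averages of randomized policies,
and quotes from \cite{NeelyBook} that a static program over this set
has the same value as the control problem. The second, which also
covers Markov channels, works with a dual function. It obtains the
required bound on that function from a zero duality gap theorem for a
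convexified problem. Both bound the backlog under a Slater condition.

In this paper, we show that the theorem of \cite{KES} does not need the
second part at all. For fixed queue weights, no scheduler can beat the
max-weight choice in any block, however it makes its decisions. We can
therefore compare with an arbitrary scheduler directly, without first
making it stationary. This gives one inequality
(Lemma~\ref{lem:main}), and the utility and backlog bounds are two
substitutions in it. No comparison policy is extracted, and no
convexification, strong duality or Lyapunov optimization theorem is
used.

The individual ingredients are known. The quadratic estimate is the
classical one of \cite{TE,GNT}, and a reader who grants the existence
theorem will recognize the algebra that remains. Queue lengths are
treated as prices in \cite{ES,HN}, and the same dual viewpoint
underlies \cite{Ribeiro}. Our comparison is a form of weak duality,
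which Balseiro, Lu and Mirrokni \cite[Proposition~1]{BLM} use for the
same purpose in online allocation with budgets. Our contribution is a
complete proof of the queueing theorem from these elementary pieces
alone.

First, we state the model and the theorem, whose whole proof is in
Appendices~\ref{app:lemma} and~\ref{app:theorem}. Next, we obtain the
version with imperfect channel state information (CSI). Finally, we
give examples that explain the hypotheses. The proof does not depend on
these examples.

\section{Problem Model}
\label{sec:model}

There are $n$ nodes and one base station. In block $k=0,1,\ldots$, the
uplink of node $j$ has rate $R_j(k)$, and its cross channel to node $i$
has rate $R_{ji}(k)$. The vector of all these rates is iid over blocks.
As in \cite{KES}, node $j$ can send private data at rate
\begin{equation}
\label{eq:private}
P_j(k)=\Big[R_j(k)-\max_{i\neq j}R_{ji}(k)\Big]^+ .
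\end{equation}
Secrecy is built into this rate, and the theorem concerns the
resulting queueing system.

Each node has a private and an open queue. Vectors have $2n$
coordinates, written $x_j^p$ and $x_j^o$, or $x_m$ when the type does
not matter. At most one node transmits in a block. Node $j$ may serve
its private and open queues either at rates $(0,R_j(k))$ or at rates
$(P_j(k),R_j(k)-P_j(k))$. Let $\cS(k)$ be the resulting finite set of
service vectors, including $0$. The controller chooses a service vector
$S(k)\in\cS(k)$ and an admission vector $A(k)$ in the box
$\cA=\prod_m[0,A_m^{\max}]$. The queues start empty and evolve by
\begin{equation}
\label{eq:queue}
Q(k+1)=[Q(k)-S(k)]^+ + A(k).
\end{equation}

Admitting $a\in\cA$ earns the utility
\[
U(a)=\sum_{j=1}^n\big[U_j^p(a_j^p)+U_j^o(a_j^o)\big],
\]
where each term is continuous, concave, non-decreasing and zero at
zero. Thus $\E{U(A(k))}$ is the quantity
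$\sum_j\mathbb{E}[g_j^p(k)+g_j^o(k)]$ as it is evaluated in
\cite[Appendix~D]{KES}. The largest possible utility is
$\bar g=U(A^{\max})$.

The constant in \cite[Appendix~C]{KES} is built from upper bounds on
the admissions and on the rates. We keep the first bound, and in place
of the second assume only that
\begin{equation}
\label{eq:B}
B=\tfrac12\,\mathbb{E}\Big[\max_j R_j(0)^2\Big]
 +\tfrac12\|A^{\max}\|^2
\end{equation}
is finite. This covers Rayleigh fading. We exclude the trivial case
$B=0$.

A \emph{scheduler} is any random sequence $S'(l)\in\cS(l)$. It may
randomize and may depend on the past, or even on the future. The rate
region $\Lambda$ is the closure of the set of $\lambda\geq0$ for which
some scheduler satisfies
\begin{equation}
\label{eq:region}
\lambda_m\leq\liminf_{L\to\infty}\frac1L\sum_{l=0}^{L-1}\E{S'_m(l)}
\quad\text{for all }m.
\end{equation}
Summing \eqref{eq:queue} shows that $\Lambda$ contains every long-term
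admission rate that some policy can carry with $\E{Q(L)}/L\to0$. By
Jensen's inequality, admissions of long-term rate $\lambda$ earn at
most $U(\lambda)$, and constant admissions earn exactly this. Hence the
utility maximization problem of \cite{KES} has the value
\[
g^*=\max_{\lambda\in\Lambda\cap\cA}U(\lambda).
\]

\section{Dynamic Control of Private and Open Traffic}
\label{sec:control}

\subsection{Exact Instantaneous CSI}

Suppose that $\cS(k)$ is known at the start of block $k$, and fix
$V>0$. In vector form, the algorithm of \cite{KES} is as follows.

\smallskip
\noindent{\bf Control Algorithm:}

\noindent{\bf (1) Flow control:} Choose $A(k)$ to maximize
$VU(a)-Q(k)\cdot a$ over $a\in\cA$.

\noindent{\bf (2) Scheduling:} Choose $S(k)$ to maximize $Q(k)\cdot s$
over $s\in\cS(k)$.

\smallskip
\noindent Ties may be broken by any measurable rule that does not look
at later blocks.

\subsubsection*{Optimality of the Algorithm}
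Fix a horizon $K\geq1$. Denote the mean utility and the mean backlog
vector of the algorithm by
\[
\bar u=\frac1K\sum_{k=0}^{K-1}\E{U(A(k))},\qquad
\bar q=\frac1K\sum_{k=0}^{K-1}\E{Q(k)} .
\]
All of the guarantees come from the following inequality.

\begin{lemma}
\label{lem:main}
For every $\lambda\in\Lambda$ and every $a\in\cA$,
\begin{equation}
\label{eq:main}
\bar q\cdot(\lambda-a)+VU(a)\leq V\bar u+B .
\end{equation}
\end{lemma}

Appendix~\ref{app:lemma} proves the lemma. To state the theorem, let
$\mu_j^p=\E{P_j(0)}$ and $\mu_j^o=\E{R_j(0)}$ be the mean rates that
the queues of node $j$ would receive if served alone, and put
\[
c_1=\sum_{j=1}^n\frac1{\mu_j^p},\qquad
c_2=\sum_{j=1}^n\frac1{\mu_j^o}.
\]
We say that an optimal $\lambda^*$ has \emph{slack} if, for some
$\epsilon_1,\epsilon_2>0$, it stays in $\Lambda$ when $\epsilon_1$ is
added to each private coordinate and $\epsilon_2$ to each open one.

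\begin{theorem}
\label{thm:main}
For all $V>0$ and $K\geq1$,
\begin{equation}
\label{eq:utility}
\bar u\geq g^*-\frac BV .
\end{equation}
If every $\mu_m$ is positive, then
\begin{equation}
\label{eq:backlog}
\sum_j\bar q_j^{\,p}\leq c_1(B+V\bar g),\quad
\sum_j\bar q_j^{\,o}\leq c_2(B+V\bar g),
\end{equation}
and there are $\epsilon_1,\epsilon_2>0$, independent of $K$, such that
\begin{equation}
\label{eq:printed}
\begin{aligned}
\sum_j\bar q_j^{\,p}&\leq\frac{B+V(\bar g-g^*)}{\epsilon_1},\\
\sum_j\bar q_j^{\,o}&\leq\frac{B+V(\bar g-g^*)}{\epsilon_2}.
\end{aligned}
\end{equation}
They can also be chosen independent of $V$ if $g^*<\bar g$, or if some
optimum has slack.
\end{theorem}

Appendix~\ref{app:theorem} proves the theorem. Letting $K\to\infty$ in
\eqref{eq:utility} and \eqref{eq:printed} gives the three inequalities
of \cite[Theorem~4]{KES}.

The proof in \cite{KES} takes the optimum to have slack. This implies
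that every $\mu_m$ is positive, so our hypotheses are weaker. It also
forces $g^*=\bar g$. Indeed, with slack, $(1-t)\lambda^*+tA^{\max}$
lies in $\Lambda$ for small $t>0$, and concavity gives
$g^*\geq(1-t)g^*+t\bar g$. Theorem~\ref{thm:main} covers that case
together with the congested case $g^*<\bar g$.

\subsection{Estimated Instantaneous CSI}

When cross channels are only estimated, node $j$ in \cite{KES} uses a
margin $\rho_j(k)\geq0$, computed from the current estimates to give
privacy outage probability $\gamma_j$. Rates and estimates are jointly
iid over blocks. The algorithm is the one above, with
\eqref{eq:private} replaced by $P_j(k)=[R_j(k)-\rho_j(k)]^+$ and with
$U(a)$ replaced by
\[
\sum_j\Big\{(1-\gamma_j)\big[U_j^p(a_j^p)+U_j^o(a_j^o)\big]
+\gamma_jU_j^o(a_j^p+a_j^o)\Big\}.
\]
Define $\Lambda$, $g^*$, $\bar g$ and $\mu$ from these new quantities.

\begin{theorem}
\label{thm:imperfect}
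Theorem~\ref{thm:main} holds for this algorithm, with the same
constant $B$.
\end{theorem}

Indeed, the new sets $\cS(k)$ are iid and $0\leq P_j(k)\leq R_j(k)$.
The new utility is continuous, concave, non-decreasing and zero at the
origin. The appendices use nothing else about the model, so they apply
unchanged. This recovers \cite[Theorem~5]{KES}.

\section{Examples}
\label{sec:examples}

We now show why the hypotheses take the form above. In the first three
examples there are two nodes and all cross rates are zero. Utilities
that are not mentioned are zero, and the corresponding queues admit
nothing.

\emph{1) Finite rates are not enough.}
The statement in \cite{KES} asks only that $R_j(k)<\infty$, although
its proof uses bounded rates. Take $U_1^p(a)=a$, admission limit $3$,
and $\mathbb{P}(R_1>x)=(1+x)^{-3/2}$. Then $g^*=\E{R_1}=2$. Nothing is
admitted when $Q_1^p>V$, so $Q_1^p\leq V+3$ at all times. The
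long-term utility is therefore at most
\[
\E{\min(R_1,V+3)}=2-\frac{2}{\sqrt{V+4}} .
\]
Thus no constant $B$ satisfies \eqref{eq:utility} for all $V$, and some
tail condition is necessary.

The $O(V)$ backlog bound needs no such condition.
Appendix~\ref{app:lemma} uses \eqref{eq:queue} only as an upper bound
on $Q(k+1)$. It therefore remains valid if we disregard the service in
blocks with $\max_jR_j(k)>c$. For large $c$, this gives
\eqref{eq:backlog} with the constants of the truncated channel.

\emph{2) The last sentence of Theorem~\ref{thm:main} needs its
conditions.}
Take $U_1^p(a)=a$, admission limit $1$, and $R_1$ uniform on $\{0,2\}$.
Then $g^*=\bar g=1$ and there is no slack. Let $V>2$ be non-integer and
$T=\lceil V\rceil$. From a state $1\leq x<T$, the queue $Q_1^p$ moves
to $x+1$ or $\max(x-1,1)$ with equal probability. From $T$ it moves to
$T$ or $T-2$. Its stationary law on $\{1,\ldots,T\}$ is proportional to
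$(2,\ldots,2,1,1)$, and has mean above $V/2$. The right side of
\eqref{eq:printed} is $B/\epsilon_1$, so $\epsilon_1$ must depend
on~$V$.

\emph{3) Utility must be evaluated at the admissions.}
The text of \cite{KES} first introduces utility as a function of the
rate transmitted in a block, while its algorithm and proof use the
admitted amount. The theorem fails under the first reading. Take
$R_1=R_2=1$, admission limits $1$, $U_1^p(a)=2\sqrt a$ and
$U_2^p(a)=\sqrt a$. Then $g^*=\sqrt5$, and node~1 contributes at most
$2$. For large $V$, \eqref{eq:utility} and Jensen's inequality show
that node~2 admits at mean rate at least $0.04$. By \eqref{eq:backlog}
it must then be served in at least that fraction of blocks, along a
sequence of horizons. The utility of the transmitted rates thus has
lower limit at most $1.96$, while always serving node~1 earns $2$.

\emph{4) Queues that are never served.}
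Suppose that $\mu_m=0$. If $U_m'(0)<\infty$, flow control alone keeps
$Q_m\leq VU_m'(0)+A_m^{\max}$, so the backlog is still $O(V)$. If
$U_m'(0)=\infty$ and $A_m^{\max}>0$, the admissions stay bounded away
from zero as long as $Q_m$ stays bounded. Hence $Q_m\to\infty$, and no
backlog bound can hold.

\section{Conclusions}

We proved the utility and backlog guarantees of \cite{KES} by using
each defining rule of the system once. The classical quadratic estimate
remains, but the existence theory for optimal stationary policies is no
longer needed. The same argument covers estimated CSI. It does use the
independence of the blocks, so Markov channels require further ideas,
such as those of \cite{HN}.

\appendices

\section{Proof of Lemma~\ref{lem:main}}
\label{app:lemma}

All expectations below are finite, by \eqref{eq:B} and because
$Q(k)\leq kA^{\max}$.

\emph{Scheduling.} For a fixed vector $q\geq0$, let
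$h(q)=\mathbb{E}[\max_{s\in\cS(0)}q\cdot s]$. Every scheduler has
$q\cdot\E{S'(l)}\leq h(q)$ in every block $l$. Averaging over $l$ gives
$q\cdot\lambda\leq h(q)$ for each $\lambda$ satisfying
\eqref{eq:region}, and so for each $\lambda\in\Lambda$. Since $Q(k)$ is
independent of $\cS(k)$ and $S(k)$ attains the maximum,
\begin{equation}
\label{eq:one}
\E{Q(k)}\cdot\lambda\leq\E{h(Q(k))}=\E{Q(k)\cdot S(k)}.
\end{equation}

\emph{Queue update.} For reals $x,s,y\geq0$, we have
$([x-s]^++y)^2\leq(x-s)^2+2xy+y^2$. Applied to each coordinate of
\eqref{eq:queue}, this gives
\begin{multline*}
2Q(k)\cdot\big(S(k)-A(k)\big)\leq\|S(k)\|^2+\|A(k)\|^2\\
+\|Q(k)\|^2-\|Q(k+1)\|^2 .
\end{multline*}
Here $\|S(k)\|\leq\max_jR_j(k)$, and the second line sums over $k<K$ to
$-\|Q(K)\|^2\leq0$.\footnote{A fixed nonzero initial backlog adds
$\|Q(0)\|^2/(2K)$ to $B$, which disappears as $K\to\infty$.} Hence
\begin{equation}
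\label{eq:two}
\frac1K\sum_{k<K}\E{Q(k)\cdot S(k)}
\leq\frac1K\sum_{k<K}\E{Q(k)\cdot A(k)}+B .
\end{equation}

\emph{Flow control.} The algorithm could have chosen $a$, so
\begin{equation}
\label{eq:three}
Q(k)\cdot A(k)\leq Q(k)\cdot a+VU(A(k))-VU(a).
\end{equation}

Average \eqref{eq:one} and the expectation of \eqref{eq:three} over
$k<K$, and add them to \eqref{eq:two}. The result is
$\bar q\cdot\lambda\leq\bar q\cdot a+V\bar u-VU(a)+B$, which is
\eqref{eq:main}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:main}}
\label{app:theorem}

\emph{Utility.} Put $a=\lambda=\lambda^*$ in \eqref{eq:main}, where
$\lambda^*$ is optimal. This gives $Vg^*\leq V\bar u+B$, which is
\eqref{eq:utility}.

\emph{Backlog.} Let $e_m$ be the $m$th unit vector. Always giving queue
$m$ its largest available rate shows that $\mu_me_m\in\Lambda$. Put
$\lambda=\mu_me_m$ and $a=0$ in \eqref{eq:main}. Since
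$\bar u\leq\bar g$, this gives $\mu_m\bar q_m\leq B+V\bar g$. Dividing
by $\mu_m$ and summing over the queues of each type yields
\eqref{eq:backlog}.

\emph{Constants.} The bounds \eqref{eq:printed} are the bounds
\eqref{eq:backlog} rewritten with
\[
\epsilon_i=\frac1{c_i}\Big(1-\frac{Vg^*}{B+V\bar g}\Big)>0 .
\]
If $g^*<\bar g$, we may lower $\epsilon_i$ to $(1-g^*/\bar g)/c_i$,
which is positive and does not depend on $V$. If $\lambda^*$ has slack
$\epsilon_1,\epsilon_2$, take $a=\lambda^*$ in \eqref{eq:main} and let
$\lambda$ be $\lambda^*$ with the slack added. Then
\[
\epsilon_1\sum_j\bar q_j^{\,p}+\epsilon_2\sum_j\bar q_j^{\,o}
\leq B+V(\bar g-g^*),
\]
which gives \eqref{eq:printed} with these constants.
\hfill$\blacksquare$

\end{document}
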